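\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\title{\textbf{Multidimensional Divide-and-Conquer and\\
Weighted Digital Sums by Doubling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\setlength{\parskip}{.1in}\setlength{\parindent}{0in}

\noindent Cheung, Flajolet, Golin and Lee found exact formulas for three families of functions from the analysis of algorithms: the multidimensional divide-and-conquer cost $f_n^k$, and the averages $TS_M(n)$ and $TW_M(n)$ of two weighted digital sums. The formulas are built from $n$, powers of $\lg n$, and absolutely convergent Fourier series in $\lg n$.

We derive all of them, with their constants and Fourier coefficients, from one elementary lemma. Each family is collected into a power series. After an explicit correction term is added, replacing $n$ by $2n$ multiplies this series by a fixed factor $r$. The lemma then writes it as $r^{\lg n}$ times an absolutely convergent Fourier series, and it only remains to read off coefficients.

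The proof uses no contour integration, no growth estimate for a Dirichlet series, and no induction on $k$ or $M$.
\end{abstract}

\section{Introduction}\label{sect:intro}

This paper gives a short proof of the exact formulas that Cheung, Flajolet, Golin and Lee \cite{CFGL} obtained for the three problems below. Throughout, $\lg=\log_2$, and sums over $l<n$ start at $l=0$.

\medskip
\par\noindent\underline{(A) Multidimensional Divide-and-Conquer:}\\
Bentley's method \cite{Bentley} reduces a problem on $n$ points in dimension $k$ to two problems of half the size and one problem in dimension $k-1$. Monier \cite{Monier} determined the leading term of its cost. For the cost $f_n^k$ defined in Section \ref{sect:MDC}, it is shown in \cite{CFGL} that
\begin{equation}\label{eq:shape}
f_n^k=\lambda_k\,n\lg^{k-1}n+\sum_{m=0}^{k-2}(n\lg^m n)\,A_m^k(\lg n)+c_k,
\end{equation}
with constants $\lambda_k,c_k$ and absolutely convergent Fourier series $A_m^k$ of period one.

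\medskip
\par\noindent\underline{(B) Weighted Digital Sums of the First Type:}\\
Here each binary digit is weighted by its position. For $n=\sum_t b_t2^t$ with $b_t\in\{0,1\}$, let
$$S_M(n)=\sum_{t\ge0}t^{\overline{M}}b_t2^t,\qquad TS_M(n)=\frac1n\sum_{l<n}S_M(l),$$
where $t^{\overline M}=t(t+1)\cdots(t+M-1)$ and $t^{\overline 0}=1$. The case $M=1$ comes from Brown's study of binomial queues \cite{Brown}. By \cite{CFGL}, $TS_M(n)$ also has the shape (\ref{eq:shape}), with $k=M+1$.

\medskip
\par\noindent\underline{(C) Weighted Digital Sums of the Second Type:}\\
Here each nonzero digit is weighted by its rank. Let $v(n)$ count the ones in the binary expansion of $n$. For $n=2^{i_1}+\cdots+2^{i_{v(n)}}$ with $i_1>i_2>\cdots$, let
$$W_M(n)=\sum_{t=1}^{v(n)}t^M2^{i_t},\qquad TW_M(n)=\frac1n\sum_{l<n}W_M(l).$$
The case $M=1$ is part of the worst-case cost of bottom-up mergesort, which was analyzed by Panny and Prodinger \cite{PP}. The final and hardest theorem of \cite{CFGL} states that
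$$TW_M(n)=nG_M(\lg n)+d_M\lg^Mn+\sum_{d=0}^{M-1}(\lg^dn)\,G_{M,d}(\lg n),$$
again with absolutely convergent Fourier series. We will also find that $d_M=-2^{-M-1}$.

\medskip

The proofs in \cite{CFGL} evaluate Mellin-Perron integrals, in the manner of Flajolet and Golin \cite{FG}. For (C) they need an inductive description of the poles of a family of Dirichlet series, a vanishing theorem of Hwang \cite{Hwang}, and growth bounds of Grabner and Hwang \cite{GH}.

Elementary methods for such formulas go back to Delange \cite{Delange}, who summed $v(l)$, and Coquet \cite{Coquet}, who summed its powers. Okada, Sekiguchi and Shiota \cite{OSS} obtained the power sums by differentiating $\sum_{l<n}e^{zv(l)}$, and we borrow that idea. Girgensohn \cite{Girgensohn} treated these sums through functional equations, starting from sequences that are invariant under $n\mapsto2n$. Minabutdinov \cite{Minabutdinov} extended this to geometric digit weights, which reappear in Section \ref{sect:WDS1}. The general theory of regular sequences, due to Dumas \cite{Dumas} and to Heuberger and Krenn \cite{HK}, gives asymptotic expansions of the same kind by means of Jordan decompositions and joint spectral radii.

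The work closest to ours is that of Hwang, Janson and Tsai \cite{HJT1,HJT2}. They solve recurrences $f(n)=\alpha f(\lfloor n/2\rfloor)+\beta f(\lceil n/2\rceil)+g(n)$ by interpolating and iterating, and they compute the resulting Fourier expansions. Our Lemma \ref{lem:doubling} is their linear interpolation argument for $\alpha=\beta$, in the special case where $g$ vanishes at even integers, but carried out over formal power series. What we add is the observation that this one special case covers (A), (B) and (C) for all $k$ and $M$ at once.

\medskip

Each problem is handled in the same way. We form a generating function in a variable $z$ that marks $k$ or $M$, and correct it to get a sequence with
$$a(2n)=r\,a(n),$$
where $r$ is a power series in $z$. The lemma gives $a(n)=r^{\lg n}P(\lg n)$ with $P$ periodic, and the powers of $\lg n$ appear when $r^{\lg n}$ is expanded in $z$. The shape of the formulas needs nothing beyond Parseval's identity. Standard facts about the zeta function enter only when Fourier coefficients are evaluated.

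\section{Background}\label{sect:back}

\subsection{Power Series}

All series in $z$ are formal, and $[z^d]$ extracts the coefficient of $z^d$. Limits, derivatives and integrals of functions with values in power series are taken coefficientwise. An analytic function is applied to a series through its Taylor expansion at the constant term (its Laurent expansion, at a pole). In particular, if $r$ has constant term $r_0>0$, then each coefficient of $r^u=\exp(u\ln r)$ is $r_0^u$ times a polynomial in $u$.

For $P$ of period one, write $\widehat P(j)=\int_0^1P(u)e^{-2\pi iju}\,du$. A function $P:\R\to\R[[z]]$ is an \emph{absolutely convergent Fourier series} if each $[z^d]P(u)$ equals a sum $\sum_{j\in\Z}p_je^{2\pi iju}$ with $\sum|p_j|<\infty$. Multiplying by a fixed power series preserves this property. We set
$$\beta_j=\frac{2\pi ij}{\ln2},\qquad\alpha_j=1+\beta_j,\qquad L=-\ln(1-z)=z+\frac{z^2}2+\cdots.$$

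\begin{Lemma}\label{lem:extract}
Let $\rho=1+\rho_1z+\cdots$, and let $P$ be an absolutely convergent Fourier series with $[z^0]P(\lg n)=p$ for all $n\ge1$. Then
$$[z^d]\,\rho^uP(u)=\frac{p\rho_1^d}{d!}\,u^d+\sum_{m=0}^{d-1}u^m\,[z^d]\frac{\ln^m\rho}{m!}P(u),$$
and the factor multiplying each $u^m$ is an absolutely convergent Fourier series.
\end{Lemma}
\begin{proof}
The numbers $\lg n$ are dense modulo one, so $[z^0]P$ is identically $p$. Now expand $\rho^u=\sum_mu^m(\ln\rho)^m/m!$ and note that $(\ln\rho)^m=\rho_1^mz^m+O(z^{m+1})$.
\end{proof}

\subsection{Absolute Convergence of Fourier Series}

We need one estimate. It is the classical argument behind Bernstein's theorem \cite[Ch.~VI]{Zygmund}.

\begin{Lemma}\label{lem:parseval}
Let $g:\R\to\R$ be continuous, piecewise $C^1$ and of period one. If $|g|\le K2^{-t}$ and $|g'|\le K$, where $t\ge0$, then $\sum_j|\widehat g(j)|\le3K2^{-t/2}$.
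\end{Lemma}
\begin{proof}
Parseval's identity for $g$ and $g'$ gives $\sum_j(4^t+j^2)|\widehat g(j)|^2\le2K^2$. Comparison with an integral gives $\sum_j(4^t+j^2)^{-1}\le(1+\pi)2^{-t}$. Apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The Doubling Lemma}

For $m\ge0$ let
$$\delta_m(s)=(2m)^{-s}-2(2m+1)^{-s}+(2m+2)^{-s},$$
where the first term is omitted when $m=0$.

\begin{Lemma}[The doubling lemma]\label{lem:doubling}
Let $r\in\R[[z]]$ have constant term at least $2$. Let $a(0)=0$ and $a(1),a(2),\ldots\in\R[[z]]$, and put
$$h_m=a(2m+1)-\frac{a(2m)+a(2m+2)}2.$$
Suppose that
\begin{enumerate}
\item $a(2n)=r\,a(n)$ for all $n$;
\item each coefficient of $h_m$ grows at most like a power of $\log m$.
\end{enumerate}
Then there is an absolutely convergent Fourier series $P$ such that
$$a(n)=r^{\lg n}P(\lg n)\qquad(n\ge1).$$
Its Fourier coefficients satisfy
\begin{equation}\label{eq:coeff}
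s(s+1)(\ln2)\,\widehat P(j)=\sum_{m\ge0}h_m\delta_m(s),\qquad\text{where }s=\lg r-1+\beta_j.
\end{equation}
\end{Lemma}

\begin{proof}
Extend $a$ to $[0,\infty)$ by linear interpolation and let $\phi(x)=a(x)-r\,a(x/2)$. By the first hypothesis, $r\,a(x/2)$ is the linear interpolation of $a$ through the even integers. Hence $\phi$ is a tent on each interval $[2m,2m+2]$: it vanishes at the ends, equals $h_m$ at the midpoint, and is linear in between.

For $0\le u\le1$ define
$$g_0(u)=r^{-u}a(2^u),\qquad g_t(u)=r^{-u-t}\phi(2^{u+t})\quad(t\ge1).$$
Each $g_t$ takes the same value at $0$ and at $1$, so it extends to a continuous, piecewise $C^1$ function of period one. Write $\Ot(X)$ for a series each of whose coefficients is $O(t^BX)$ as $t\to\infty$, with $B$ depending on the coefficient. Such bounds can be multiplied. Uniformly in $u\in[0,1]$ we have $r^{-u-t}=\Ot(2^{-t})$, and by the second hypothesis $\phi$ and $\phi'$ are $\Ot(1)$ on $[2^t,2^{t+1}]$. Therefore
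$$g_t=\Ot(2^{-t}),\qquad g_t'=\Ot(1).$$
Lemma \ref{lem:parseval} now gives, for each $d$, a bound $\sum_j|[z^d]\widehat g_t(j)|=O(t^B2^{-t/2})$. This is summable over $t$, so $P=\sum_{t\ge0}g_t$ is an absolutely convergent Fourier series.

The partial sums telescope: for $0\le u\le1$,
$$g_0(u)+\cdots+g_T(u)=r^{-u-T}a(2^{u+T}).$$
If $u$ is the fractional part of $\lg n$ and $T\ge\lfloor\lg n\rfloor$, the first hypothesis shows that the right side is $r^{-\lg n}a(n)$. Thus $P(\lg n)=r^{-\lg n}a(n)$.

It remains to prove (\ref{eq:coeff}). Substituting $x=2^{u+t}$ in $\widehat g_t(j)$ and summing over $t$ gives
$$(\ln2)\,\widehat P(j)=\int_1^2a(x)x^{-s-2}\,dx+\int_2^\infty\phi(x)x^{-s-2}\,dx.$$
For a linear function $\lambda$, a primitive of $s(s+1)\lambda(x)x^{-s-2}$ is $-s\lambda(x)x^{-s-1}-\lambda'x^{-s}$. So, after multiplication by $s(s+1)$, the tent on $[2m,2m+2]$ contributes $h_m\delta_m(s)$. Since $2^{s+1}=r$, the function $a(x)x^{-s-1}$ has equal values at $1$ and $2$, and the first integral contributes
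\begin{equation}\label{eq:first}
(r-1)(1-2/r)\,a(1).
\end{equation}
This equals $h_0\delta_0(s)$, because $h_0=(1-r/2)a(1)$ and $\delta_0(s)=2/r-2$.
\end{proof}

For a partial sum $a(n)=\sum_{l<n}U(l)$ the hypotheses are easy to test. The first one holds if $U(2l)+U(2l+1)=rU(l)$ for all $l\ge0$, and
\begin{equation}\label{eq:hm}
h_m=\tfrac12\bigl(U(2m)-U(2m+1)\bigr).
\end{equation}

\subsection{The Zeta Function}

Let $\eta(s)=(1-2^{1-s})\zeta(s)$, an entire function. Then
\begin{equation}\label{eq:eta}
\sum_{m\ge0}\delta_m(s)=-2\eta(s)\qquad(\Re s>-1).
\end{equation}
For $\Re s>1$ this is a regrouping of $\eta(s)=\sum_{l\ge1}(-1)^{l-1}l^{-s}$. It extends to $\Re s>-1$ because $\delta_m(s)=O(m^{-\Re s-2})$ locally uniformly. The same bound permits termwise differentiation, so $s$ may be a power series in (\ref{eq:eta}). We also use the classical expansions \cite[Ch.~II]{Titchmarsh}
$$\zeta(1+x)=\frac1x+\gamma+O(x),\qquad\eta(x)=\frac12+\frac x2\ln\frac\pi2+O(x^2),$$
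where $\gamma$ is Euler's constant. The second one restates $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\ln2\pi$.

\section{Multidimensional Divide-and-Conquer}\label{sect:MDC}

The cost studied in \cite{CFGL} is given by $f_n^1=0$, $f_1^k=0$ and
$$f_n^k=f^k_{\lfloor n/2\rfloor}+f^k_{\lceil n/2\rceil}+f_n^{k-1}+n-1\qquad(n,k\ge2).$$

\subsection{Deriving the Doubling Relation}

The series $f(n)=\sum_{k\ge2}f_n^kz^{k-1}$ satisfies
$$(1-z)f(n)=f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)+\frac{(n-1)z}{1-z}\qquad(n\ge2).$$
To remove the last term, put $a(0)=0$ and
\begin{equation}\label{eq:a-MDC}
a(n)=f(n)+\frac n{1-z}-\frac z{1-z^2}\qquad(n\ge1).
\end{equation}
Then $(1-z)a(n)=a(\lfloor n/2\rfloor)+a(\lceil n/2\rceil)$ for $n\ge2$. Hence $a(2n)=r\,a(n)$ with $r=2/(1-z)$, and $h_m=0$ for $m\ge1$. Since $a(1)=1/(1-z^2)$, the term (\ref{eq:first}) is $z/(1-z)^2$. Lemma \ref{lem:doubling} gives
\begin{equation}\label{eq:P-MDC}
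a(n)=n(1-z)^{-\lg n}P(\lg n),\qquad
\widehat P(j)=\frac z{(1-z)^2s(s+1)\ln2},\qquad s=\beta_j+\frac L{\ln2}.
\end{equation}

\subsection{Extraction of Coefficients}

\begin{Theorem}\label{thm:MDC}
For $k\ge2$ and $n\ge1$,
$$f_n^k=\frac{n\lg^{k-1}n}{(k-1)!}+\sum_{m=0}^{k-2}(n\lg^mn)\,A_m^k(\lg n)+c_k,$$
where $c_k$ is $1$ for even $k$ and $0$ for odd $k$. The $A_m^k$ are absolutely convergent Fourier series. With $\widehat P(j)$ from (\ref{eq:P-MDC}), their $j$th coefficient is $[z^{k-1}]L^m\widehat P(j)/m!$, reduced by $1$ when $m=j=0$. In particular, $A_{k-2}^k$ has mean
$$\frac1{(k-2)!}\left(\frac{k+1}2-\frac1{\ln2}\right)\quad\text{for }k\ge3,\qquad\frac12-\frac1{\ln2}\quad\text{for }k=2.$$
\end{Theorem}
\begin{proof}
By (\ref{eq:a-MDC}), $f_n^k=[z^{k-1}]a(n)-n+c_k$ and $[z^0]a(n)=n$. Apply Lemma \ref{lem:extract} with $\rho=1/(1-z)$ and $p=1$, and absorb $-n$ into the term $m=0$. The mean follows from
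$$L^{k-2}\widehat P(0)=\frac{zL^{k-3}}{(1-z)^2(1+L/\ln2)}
=z^{k-2}\left(1+\Bigl(\frac{k-3}2+2-\frac1{\ln2}\Bigr)z+\cdots\right).\qedhere$$
\end{proof}

In \cite{CFGL} the first expression for the mean is stated for all $k\ge2$. The case $k=2$ needs the correction above, which agrees with the formula of \cite{FG} quoted in that paper.

\section{Weighted Digital Sums of the First Type}\label{sect:WDS1}

\subsection{Deriving the Doubling Relation}

Since $\sum_Mt^{\overline M}z^M/M!=(1-z)^{-t}$, we have
$$S(n):=\sum_{M\ge0}S_M(n)\frac{z^M}{M!}=\sum_{t\ge0}b_tq^t,\qquad q=\frac2{1-z}.$$
Thus $S(2l)=qS(l)$ and $S(2l+1)=qS(l)+1$. Put
$$U(l)=S(l)+\kappa,\qquad\kappa=\frac1{2(q-1)}=\frac12+\sum_{M\ge1}(-z)^M.$$
Then $U(2l)+U(2l+1)=2qU(l)$, and $h_m=-\frac12$ by (\ref{eq:hm}). So Lemma \ref{lem:doubling} applies to $a(n)=\sum_{l<n}U(l)$ with $r=4/(1-z)$. Here $2^{1-s}=1-z$, and (\ref{eq:eta}) turns the right side of (\ref{eq:coeff}) into $\eta(s)=z\zeta(s)$. We obtain
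\begin{equation}\label{eq:P-S}
a(n)=n^2(1-z)^{-\lg n}P(\lg n),\qquad
\widehat P(j)=\frac{z\,\zeta(s)}{s(s+1)\ln2},\qquad s=\alpha_j+\frac L{\ln2}.
\end{equation}
The factor $(1-z)^{-\lg n}$ is the same as in (\ref{eq:P-MDC}), which explains why problems (A) and (B) have answers of the same shape.

\subsection{Extraction of Coefficients}

\begin{Theorem}\label{thm:TS}
For $M\ge1$ and $n\ge1$,
$$TS_M(n)=\frac12n\lg^Mn+\sum_{d=0}^{M-1}(n\lg^dn)\,F_{M,d}(\lg n)+(-1)^{M+1}M!.$$
The $F_{M,d}$ are absolutely convergent Fourier series. With $\widehat P(j)$ from (\ref{eq:P-S}), their $j$th coefficient is $M!\,[z^M]L^d\widehat P(j)/d!$. In particular, $F_{M,M-1}$ has mean
$$\frac M{4\ln2}\bigl(2\gamma-3+(M-2)\ln2\bigr).$$
\end{Theorem}
\begin{proof}
We have $M!\,[z^M]a(n)/n=TS_M(n)+(-1)^MM!$ and $[z^0]a(n)=\sum_{l<n}(l+\frac12)=n^2/2$. Apply Lemma \ref{lem:extract} with $\rho=1/(1-z)$ and $p=\frac12$. For the mean, the expansion of $\zeta$ at $1$ gives
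$$L^{M-1}\widehat P(0)=\frac{zL^{M-2}}2\left(1+\frac{\gamma-3/2}{\ln2}L+\cdots\right)
=\frac{z^{M-1}}2\left(1+\Bigl(\frac{M-2}2+\frac{2\gamma-3}{2\ln2}\Bigr)z+\cdots\right).\qedhere$$
\end{proof}

\section{Weighted Digital Sums of the Second Type}\label{sect:WDS2}

We first derive one identity that covers every $M$. The rest of this section expresses the Fourier coefficients for $M=1$ through values of $\zeta$; that calculation is not needed for the general theorem in Section \ref{sect:more}.

\subsection{Deriving the Doubling Relations}

Let $y=e^z$ and
$$W(n):=\sum_{M\ge0}W_M(n)\frac{z^M}{M!}=\sum_{t=1}^{v(n)}y^t2^{i_t}.$$
Appending a binary digit gives
$$v(2l)=v(l),\quad v(2l+1)=v(l)+1,\quad W(2l)=2W(l),\quad W(2l+1)=2W(l)+y^{v(l)+1}.$$
We use the doubling lemma twice. Its second hypothesis will hold both times because $[z^d]y^{v(m)}=v(m)^d/d!=O(\log^dm)$.

First take $U(l)=y^{v(l)}$. Then $U(2l)+U(2l+1)=(1+y)U(l)$ and $h_m=\frac12(1-y)y^{v(m)}$. Hence
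\begin{equation}\label{eq:R}
\frac1n\sum_{l<n}y^{v(l)}=\rho^{\lg n}R(\lg n),\qquad\rho=\frac{1+y}2,
\end{equation}
for an absolutely convergent Fourier series $R$. Setting $z=0$ shows that $[z^0]R(\lg n)=1$.

Next take
$$U(l)=W(l)+\mu\,y^{v(l)},\qquad\mu=\frac y{3-y}=\frac12+\frac34z+\cdots.$$
This choice makes $(1+\mu)y=3\mu$, so
$$U(2l)=2W(l)+\mu\,y^{v(l)},\qquad U(2l+1)=2W(l)+3\mu\,y^{v(l)}.$$
Thus $U(2l)+U(2l+1)=4U(l)$ and $h_m=-\mu\,y^{v(m)}$. Hence $\sum_{l<n}U(l)=n^2G(\lg n)$ for an absolutely convergent Fourier series $G$. Dividing by $n$ and using (\ref{eq:R}) gives the identity we want:
\begin{equation}\label{eq:TW}
\sum_{M\ge0}TW_M(n)\frac{z^M}{M!}=n\,G(\lg n)-\mu\,\rho^{\lg n}R(\lg n).
\end{equation}

With $J(s)=\sum_{m\ge0}y^{v(m)}\delta_m(s)$ and $s_j=\beta_j+\lg\rho$, formula (\ref{eq:coeff}) reads
\begin{equation}\label{eq:GR}
\widehat G(j)=-\frac{\mu\,J(\alpha_j)}{\alpha_j(\alpha_j+1)\ln2},\qquad
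\widehat R(j)=\frac{(1-y)\,J(s_j)}{2s_j(s_j+1)\ln2}.
\end{equation}

\subsection{Evaluation of the Fourier Coefficients for $M=1$}

Let $G_1=[z]G$ and $D=[z]R$. The coefficients of $z$ in (\ref{eq:R}) and (\ref{eq:TW}) are
\begin{align}
\frac1n\sum_{l<n}v(l)&=\frac12\lg n+D(\lg n),\label{eq:delange}\\
TW_1(n)&=nG_1(\lg n)-\frac14\lg n-\frac12D(\lg n)-\frac34.\label{eq:TW1}
\end{align}
The first line is Delange's formula \cite{Delange}, and his Fourier coefficients follow from (\ref{eq:GR}). For $j\ne0$, (\ref{eq:eta}) gives $J(s_j)=-2\eta(\beta_j)+O(z)=2\zeta(\beta_j)+O(z)$. For $j=0$ we have $2s_0\ln2=z(1+z/4+\cdots)$. Since $v(m)\delta_m(0)=0$ for every $m$, we also have $J(s_0)=-2\eta(s_0)+O(z^2)$, and so
$$\widehat R(0)=\frac{\bigl(1+\frac z2\bigr)\bigl(1+\frac{\ln(\pi/2)}{2\ln2}z\bigr)}{\bigl(1+\frac z4\bigr)\bigl(1+\frac z{2\ln2}\bigr)}+O(z^2).$$
Therefore
\begin{equation}\label{eq:D}
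\widehat D(0)=\frac{\ln\pi-1}{2\ln2}-\frac14,\qquad
\widehat D(j)=-\frac{\zeta(\beta_j)}{\beta_j(\beta_j+1)\ln2}\quad(j\ne0).
\end{equation}

To find $G_1$, cut $\{0,\ldots,n-1\}$ into consecutive blocks of lengths $2^{i_1},2^{i_2},\ldots$. The integers in block $t$ have $t-1$ fixed ones and $i_t$ free digits, so
$$\sum_{l<n}v(l)=\sum_t\Bigl(t-1+\frac{i_t}2\Bigr)2^{i_t}=W_1(n)-n+\frac12S_1(n).$$
By (\ref{eq:delange}), it follows that for $l\ge1$,
$$W_1(l)=l-\frac12S_1(l)+\frac12\,l\lg l+\sum_{j\in\Z}\widehat D(j)\,l^{1+\beta_j}.$$
Sum this over $1\le l<n$, divide by $n^2$, and let $n\to\infty$. Riemann sums give
$$\frac1{n^2}\sum_{1\le l<n}l\lg l=\frac12\lg n-\frac1{4\ln2}+o(1),\qquad
\frac1{n^2}\sum_{1\le l<n}l^{1+\beta_j}=\frac{n^{\beta_j}}{\beta_j+2}+o(1).$$
The last average is bounded by $1$, so dominated convergence applies to the sum over $j$. Using Theorem \ref{thm:TS} for the sum of the $S_1(l)$, and (\ref{eq:TW1}) on the left, we see that
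\begin{equation}\label{eq:G1}
G_1(u)=\frac12-\frac1{8\ln2}-\frac12F_{1,0}(u)+\sum_{j\in\Z}\frac{\widehat D(j)}{\beta_j+2}\,e^{2\pi iju}
\end{equation}
holds at $u=\lg n$ with error $o(1)$. Replacing $n$ by $2^Tn$ and letting $T\to\infty$ removes the error. By continuity, (\ref{eq:G1}) holds for all $u$.

\begin{Theorem}\label{thm:TW1}
For $n\ge1$, we have $TW_1(n)=nG_1(\lg n)-\frac14\lg n+G_{1,0}(\lg n)$, with the absolutely convergent Fourier series
\begin{align*}
G_1(u)&=\frac12+\frac{\ln\pi-\gamma}{4\ln2}
-\frac1{\ln2}\sum_{j\ne0}\left(\frac{\zeta(\beta_j)}{\beta_j(\beta_j+1)(\beta_j+2)}+\frac{\zeta(\alpha_j)}{2\alpha_j(\alpha_j+1)}\right)e^{2\pi iju},\\
G_{1,0}(u)&=\frac{1-\ln\pi}{4\ln2}-\frac58+\frac1{2\ln2}\sum_{j\ne0}\frac{\zeta(\beta_j)}{\beta_j(\beta_j+1)}\,e^{2\pi iju}.
\end{align*}
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:TS}, $F_{1,0}$ has mean $(2\gamma-3-\ln2)/(4\ln2)$, and its other coefficients are $\zeta(\alpha_j)/(\alpha_j(\alpha_j+1)\ln2)$. Insert these values and (\ref{eq:D}) into (\ref{eq:G1}) and (\ref{eq:TW1}).
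\end{proof}

\section{More Weighted Digital Sums of the Second Type}\label{sect:more}

The general case is read off directly from (\ref{eq:TW}).

\begin{Theorem}\label{thm:TW}
For $M\ge1$ and $n\ge1$,
$$TW_M(n)=nG_M(\lg n)-\frac{\lg^Mn}{2^{M+1}}+\sum_{d=0}^{M-1}(\lg^dn)\,G_{M,d}(\lg n),$$
where
$$G_M=M!\,[z^M]\,G\qquad\text{and}\qquad G_{M,d}=-\frac{M!}{d!}\,[z^M]\,\mu\,(\ln\rho)^dR$$
are absolutely convergent Fourier series of period one. Their Fourier coefficients are determined by (\ref{eq:GR}).
\end{Theorem}
\begin{proof}
Take $M!\,[z^M]$ in (\ref{eq:TW}), and apply Lemma \ref{lem:extract} with $P=-\mu R$, $p=-\frac12$ and $\rho_1=\frac12$.
\end{proof}

\section{Conclusion}

The exact formulas of \cite{CFGL} come from four sequences that are multiplied by a fixed factor when $n$ is doubled. The factors are
$$\frac2{1-z},\qquad\frac4{1-z},\qquad1+e^z,\qquad4.$$
The constant term of a factor fixes the power of $n$, and its dependence on $z$ produces the powers of $\lg n$. The last factor does not depend on $z$, which is why the leading term of $TW_M(n)$ carries no logarithm for any $M$. In all four cases absolute convergence has the same source: the periodic function is a sum of pieces whose heights decay geometrically while their slopes grow at most polynomially.

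\end{document}
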